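# Computational Barriers to Learning Random Two-Layer Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many samples does an efficient algorithm need in order to learn a two-layer neural network with random weights? When the width is proportional to the input dimension $d$, roughly $d^2$ samples suffice statistically. Work in statistical physics suggests that efficient algorithms then learn only the linear and quadratic parts of the network. We prove this prediction in the low-degree framework and find the sample size at which it ceases to hold: $d^{3}$ for ReLU and $d^{5/2}$ for tanh. Below this threshold, no polynomial of degree $d^{c}$ in the labels beats the quadratic approximation of the network, even if its coefficients depend arbitrarily on the inputs. Above it, a polynomial-time estimator learns the network to any constant accuracy. The lower bound combines the cumulant method of Schramm and Wein with a new estimate for cumulants under Haar measure.

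## 1 Introduction

In many learning problems, the data determine the answer long before any known polynomial-time algorithm can find it. One way to test whether such an *information-computation gap* is inherent is to prove lower bounds against low-degree polynomials. Schramm and Wein [SW22] made this possible for estimation. They applied Jensen's inequality to the signal alone and inverted the resulting triangular system, which bounds the performance of every low-degree estimator by a sum of squared cumulants.

This paper applies their idea to the *teacher-student* problem for two-layer networks. The unknown function is
$$f(x)=\frac1{\sqrt m}\sum_{i=1}^m a_i\,\sigma(\langle w_i,x\rangle),\tag{1}$$
where $a_i\in\{\pm1\}$ and the weights $w_i\sim\mathcal N(0,I_d/d)$ are independent. We observe $n$ random inputs $x_j$ with noisy labels $y_j=f(x_j)+\tau\xi_j$, and we must predict $f$ at a fresh input $x_0$ (see Definition 2.3). Define
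$$\mathrm{MMSE}_{\le D}:=\inf_{\hat f}\ \mathbb E\big(\hat f-f(x_0)\big)^2 .$$
Here $\hat f$ ranges over polynomials of degree at most $D$ in $y_1,\dots,y_n$, whose coefficients are arbitrary measurable functions of $x_0,\dots,x_n$.

Expand the centered activation in normalized Hermite polynomials as $\sigma=\sum_{k\ge1}\sigma_kH_k$. A learner who knows only the contributions of $H_1$ and $H_2$ to (1) has error
$$V_\sigma:=\sum_{k\ge3}\sigma_k^2 .$$
These two contributions depend on the weights only through $\sum_i a_iw_i$ and $\sum_i a_iw_iw_i^\top$.

The regime of *extensive width*, $m\asymp d$, has drawn particular attention. For Lipschitz $\sigma$, a standard covering argument shows that exhaustive search achieves vanishing error from $d^2\,\mathrm{polylog}(d)$ samples. Barbier, Camilli, Nguyen, Pastore and Skerk [BCN+25] predict that the Bayes estimator begins to align with individual neurons, or *specialize*, at $n\asymp d^2$. Their experiments suggest that practical algorithms need exponential time to do so. This raises two questions. Is there a computational barrier at error $V_\sigma$? If so, how many samples are needed to cross it?

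### 1.1 Our Contributions

We answer both questions in the low-degree framework. Set
$$s=\begin{cases}4&\text{if $\sigma$ is the sum of a linear function and an even function,}\\ 3&\text{otherwise.}\end{cases}$$
ReLU, GELU and softplus have $s=4$, while tanh, erf and sign have $s=3$. All six satisfy $\sigma_s\ne0$.

**Theorem 1.1** (Special case of Theorem 2.4). *Suppose $\sigma_s\neq0$, $m\asymp d$ and $n\asymp d^{\theta}$ for a constant $\theta>0$.*

*(i) If $\theta<1+s/2$, then $\mathrm{MMSE}_{\le d^c}\ge V_\sigma-o(1)$ for some constant $c>0$. If also $\theta>2$, an estimator of degree one attains error $V_\sigma+o(1)$.*

*(ii) If $\theta>1+s/2$, then for every $\eta>0$ there is a polynomial-time estimator of constant degree with error at most $\eta+o(1)$.*

Part (i) is the main result. For ReLU, it shows that increasing the sample size from $d^{2.01}$ to $d^{2.99}$ brings no asymptotic improvement to low-degree estimators, although the Bayes error vanishes throughout this range. Theorem 2.4 covers all polynomial widths. For every $m\gtrsim d$, the sample size needed to beat $V_\sigma$ is $\min\{md^{s/2},d^s\}$, up to factors $d^{o(1)}$.

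#### 1.1.1 Implications for other models of computation

Because the coefficients may depend on the inputs, degree one already contains ridge regression with any kernel, including kernels built from the unlabeled data. Higher degrees contain polynomial transformations of the labels, contractions of empirical moment tensors, and power iteration on matrices built from these. The usual low-degree heuristic [Wei25] reads part (i) as evidence that time $\exp(d^{\Omega(1)})$ is needed. We do not prove a lower bound for general algorithms or for gradient descent.

### 1.2 Prior Work

To our knowledge, Theorem 1.1 is the first low-degree lower bound that exhibits a gap for random networks of extensive width with standard activations.

#### 1.2.1 Statistical physics

Aubin et al. [AMB+18] found a gap between Bayes inference and message passing for committee machines of large constant width. Cui, Krzakala and Zdeborová [CKZ23] studied extensive width with $n\asymp d$ and raised the question of $n\asymp d^2$. Maillard et al. [MTM+24] treated that regime for the quadratic activation, where $V_\sigma=0$. The closest work is [BCN+25], which treats general activations and gives numerical evidence of hardness.

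#### 1.2.2 Kernel and statistical query lower bounds

Rotation-invariant kernel methods learn the component of degree $k$ at $n\approx d^k$ [GMMM21]. The correlational statistical query bounds of [GGJ+20, DKKZ20] use specially designed weights. Other bounds concern a single neuron [DPLB24], or sums of neurons whose low-order Hermite coefficients vanish [OSSW24]. In our setting the weights are Gaussian, and the low-order components are present and easy to learn. The difficulty is to show that learning them does not help with the rest.

#### 1.2.3 Tensor decomposition

Tensor methods learn two-layer networks in polynomial time under nondegeneracy conditions [JSA15]. Mondelli and Montanari [MM19] deduce hardness at width $m\gg d^{3/2}$ from a conjecture on tensor decomposition. Wein [Wei23] proves low-degree hardness of decomposing a third-order tensor at that rank. These results do not cover $m\asymp d$, where the exact third-order tensor is easy to decompose.

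#### 1.2.4 Low-degree estimation

The method of [SW22] was extended to sharp thresholds in [SoW25]. That extension has been applied to tensor PCA [FS26] and to the optimality of approximate message passing [FJSW26]. Even, Giraud and Verzelen bound the cumulants by conditioning on latent variables [EGV25a] and by exploiting weak dependence in permutation models [EGV25b]. Our signal is also weakly dependent, but its dependence comes from a random rotation.

### 1.3 Proof Techniques

A direct application of the cumulant bound fails, because the learnable linear and quadratic parts make it diverge. We therefore give these parts away. We split the neurons into groups of size $N\approx\min\{m,d\}$ and reveal $\sum w_i$ and $\sum w_iw_i^\top$ for each group. What remains unknown is one Haar rotation per group.

We then need two kinds of decay in the cumulants of the labels.

- **Weak dependence.** A cumulant of sums over $N$ neurons has order at most $N$, as it would for independent neurons.
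- **Symmetry.** A symmetric function of the neurons, with their mean and variance fixed, has no spherical harmonics of degree one or two. A label that appears once in a cumulant should therefore cost a further factor $N^{-3/4}$, or $N^{-1}$ for an even activation.

The main step is to show that these gains multiply. We expand each cumulant in powers of $N^{-1/2}$, with coefficients that are polynomials in the rescaled inner products of the inputs. Weak dependence bounds the degrees of these polynomials from above. Symmetry bounds the degree of the first nonzero one from below. Hence many initial coefficients vanish, and a crude remainder estimate finishes the proof. We differentiate only densities, so $\sigma$ need not be smooth.

### 1.4 Notation

For a multi-index $\alpha$, write $|\alpha|=\sum_j\alpha_j$ and $\alpha!=\prod_j\alpha_j!$. The all-ones vector and matrix are $\mathbf 1$ and $J$. Unmarked norms are Euclidean or Frobenius. We write $\gamma$ for the standard Gaussian density in any dimension, and $H_\beta$ for the corresponding orthonormal Hermite polynomials.

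## 2 Main Results

We first state a general cumulant estimate, and then the result for networks.

### 2.1 Rotated Columns Model

**Definition 2.1.** Let $\mathbb S$ be the unit sphere of $\mathbf 1^\perp\subset\mathbb R^N$. Fix linearly independent $e_1,\dots,e_K\in\mathbb S$, a vector $\mu\in\mathbb R^K$, and measurable functions $\phi_1,\dots,\phi_K$ with $|\phi_j(u)|\le A(1+|u|)^A$. Let $O$ be Haar distributed among the orthogonal matrices that fix $\mathbf 1$. Set
$$z_{ij}=\mu_j+\sqrt N\,(Oe_j)_i,\qquad S_j=\sum_{i=1}^N\phi_j(z_{ij}).$$
For $\alpha\in\mathbb N^K$, let $\kappa_\alpha$ be the joint cumulant of the list containing $\alpha_j$ copies of each $S_j$.

**Theorem 2.2.** *In Definition 2.1, take $s=3$, or take $s=4$ if every $\phi_j$ is even. Let $b\ge1$, and suppose that $|\mu_j|\le b/\sqrt N$ and $|\langle e_j,e_k\rangle|\le b/\sqrt N$ for all $j\neq k$. If $\alpha$ has at least two nonzero entries and $|\alpha|\le N/8$, then*
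$$|\kappa_\alpha|\le(b|\alpha|)^{C|\alpha|}\,N^{1-\omega(\alpha)/2},\qquad \omega(\alpha):=\frac s2\,\#\{j:\alpha_j=1\}+\#\{j:\alpha_j=2\},$$
*where $C$ depends only on $A$.*

The proof is in Section 3.1.

### 2.2 Two-Layer Networks

**Definition 2.3.** Fix $\tau>0$ and a measurable function $\sigma$ of polynomial growth with $\int\sigma\gamma=0$. Let $d\to\infty$, with $m$ at most polynomial in $d$. Let $a\in\{\pm1\}^m$ be arbitrary and known. Independently draw $w_1,\dots,w_m\sim\mathcal N(0,I_d/d)$, inputs $x_0,\dots,x_n$ uniform on the sphere of radius $\sqrt d$, and $\xi_1,\dots,\xi_n\sim\mathcal N(0,1)$. We observe all inputs and the labels $y_j=f(x_j)+\tau\xi_j$ for $1\le j\le n$, where $f$ is given by (1). The goal is to estimate $f(x_0)$.

Centering $\sigma$ only shifts $f$ by a known constant. With $s$ as in Section 1.1, put
$$d_*=\min\{m,d\},\qquad n_*=\min\{m\,d_*^{s/2},\ d_*^{s}\}.$$

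**Theorem 2.4.** *Consider Definition 2.3 and fix $\varepsilon>0$.*

*(i) There is $c=c(\sigma,\varepsilon)>0$ such that if $1\le n\le d^{-\varepsilon}n_*$ and $D\le d^c$, then*
$$\mathrm{MMSE}_{\le D}\ge V_\sigma-o(1).$$

*(ii) If $k$ is fixed and $n/d^k\to\infty$, then $\mathrm{MMSE}_{\le1}\le\sum_{\ell>k}\sigma_\ell^2+o(1)$.*

*(iii) Suppose $\sigma_s\ne0$, $\sqrt d\le m\le d^{s/2-\varepsilon}$ and $n\ge m\,d^{s/2+\varepsilon}$. For every $\eta>0$ there is a constant $D$ with $\mathrm{MMSE}_{\le D}\le\eta+o(1)$. The estimator runs in polynomial time and does not use $a$.*

Part (i) is proved in Section 3.2, and the other parts in Section 4. Part (ii) is the familiar performance of kernel methods [GMMM21], which we include as an ingredient of (iii).

If $\sigma_s\ne0$, $m\gtrsim d$ and $n\ge d^{2\varepsilon}n_*$, then either (iii) applies or (ii) applies with $k=s$. So $n_*$ is the threshold for beating $V_\sigma$ at all such widths.

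#### 2.2.1 Discussion and future directions

The proof of (i) uses only that the inputs are independent of the weights and the noise, and that with high probability
$$\max_j\big|\|x_j\|^2/d-1\big|=o(1),\qquad\max_{j\ne k}|\langle x_j,x_k\rangle|\le\sqrt d\,\log d.\tag{2}$$
It therefore covers Gaussian inputs. It also covers the last hidden layer of a deeper network, whenever the features entering that layer satisfy (2).

Several questions remain. Our argument needs label noise, Gaussian weights, and large groups of equal $a_i$, so it does not treat continuously distributed output weights. We do not determine the exact low-degree error at $n\asymp d^2$, where the quadratic part may be only partly learned. We also make no claim that (i) is sharp when $m$ is much smaller than $d$.

### 2.3 Cumulants

Joint cumulants are determined by the relation
$$\mathbb E\prod_{i}X_i=\sum_\pi\prod_{B\in\pi}\kappa(X_i:i\in B),$$
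where $\pi$ ranges over set partitions. They are multilinear, and additive over sums of independent random vectors. A cumulant of order at least two vanishes if one of its arguments is constant. For a list $\mathcal R$ of random variables, the product formula [LS59] gives
$$\kappa(XX',\mathcal R)=\kappa(X,X',\mathcal R)+\sum_{\mathcal T\subseteq\mathcal R}\kappa(X,\mathcal T)\,\kappa(X',\mathcal R\setminus\mathcal T).\tag{3}$$

**Theorem 2.5** ([SW22, Fact 1.1, Theorem 2.2 and Remark 2.3]). *Let $(x,X)\in\mathbb R\times\mathbb R^n$ have finite moments, and let $Y=X+\xi$ with $\xi\sim\mathcal N(0,I_n)$ independent of $(x,X)$. Every polynomial $p$ of degree at most $D$ satisfies*
$$\mathbb E(p(Y)-x)^2\ge\operatorname{Var}(x)-\sum_{1\le|\alpha|\le D}\frac{\kappa_\alpha(x,X)^2}{\alpha!},$$
*where $\kappa_\alpha(x,X)$ is the joint cumulant of $x$ and $\alpha_j$ copies of each $X_j$.*

The statement in [SW22] takes $x$ to be a function of $X$. The version above follows by applying it to $\mathbb E[x\mid X]$, which has the same cumulants $\kappa_\alpha$.

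## 3 Lower Bounds

### 3.1 Rotated Columns Model

In this section $K$ is even. Let $G=(\langle e_j,e_k\rangle)_{j,k}=I+\Delta$ and $h=1/N$. We start from a classical type of formula for a few rows of a random rotation (see [DEL92]). Its proof is in Appendix A.

**Lemma 3.1.** *If $q+K+2\le N$, the first $q$ rows of $z$ have the following density at $Z\in\mathbb R^{q\times K}$:*
$$\rho(Z)=\frac{\prod_{i=1}^q\prod_{l=1}^{K/2}\big(1-(i+2l)h\big)}{(2\pi)^{qK/2}(\det G)^{q/2}(1-qh)^{K/2}}\ \det(I-h\Theta)^{(N-q-K-2)/2},$$
*where*
$$\Theta=\Big(I+\frac{hJ}{1-qh}\Big)(Z-\mathbf 1\mu^\top)\,G^{-1}(Z-\mathbf 1\mu^\top)^\top .$$
*The density is zero unless all eigenvalues of $h\Theta$ are less than one.*

For a matrix $Z$ with $q$ rows, let $Z_P$ denote the submatrix with rows in $P$. Define
$$\psi(Z)=\frac{\rho(Z)}{\gamma(Z)}\prod_{i=0}^{q-1}(1-ih),\qquad \psi^c(Z)=\sum_{\pi'}(-1)^{|\pi'|-1}(|\pi'|-1)!\prod_{P\in\pi'}\psi(Z_P),$$
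where $\pi'$ ranges over partitions of $[q]$. For fixed $Z$ and small $(\Delta,\mu,h)$, Lemma 3.1 gives
$$\begin{aligned}\log\psi(Z)={}&\frac{\|Z\|^2}2-\frac q2\log\det G-\frac K2\log(1-qh)\\&+\sum_{i=1}^q\Big[\log(1-(i-1)h)+\sum_{l=1}^{K/2}\log(1-(i+2l)h)\Big]\\&-\frac{1-(q+K+2)h}2\sum_{k\ge1}\frac{h^{k-1}\operatorname{tr}\Theta^k}{k}.\end{aligned}\tag{4}$$
We use (4) to extend $\psi$ analytically to complex $(\Delta,\mu,h)$ near zero.

**Lemma 3.2.** *Let $M\ge\max\{2,q,K\}$ and $R=1+\|Z\|^2$.*

*(a) There is an absolute constant $c_0>0$ with the following property. If $|\Delta_{jk}|\le u$, $|\mu_j|\le u$ and $|h|\le u^2$, where $u\le c_0/(M^4R)$, then (4) converges and $|\log\psi(Z)|\le1/M$.*

*(b) The power series of $\psi^c(Z)$ in $(\Delta,\mu,h)$ is divisible by $h^{q-1}$.*

*Proof.* (a) The operator norms of $G^{-1}-I$ and $hJ/(1-qh)$ are $O(Mu)$, and $\|\mathbf 1\mu^\top\|\le Mu$. Hence $\Theta-ZZ^\top$ has nuclear norm $O(MuR)$. It follows that $\operatorname{tr}\Theta=\|Z\|^2+O(MuR)$ and $|\operatorname{tr}\Theta^k|\le(2R)^k$. The last line of (4) is therefore $-\|Z\|^2/2+O(MuR)$. The logarithmic terms total $O(M^3u)$. Thus $|\log\psi|=O(M^3uR)\le1/M$ when $c_0$ is small.

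(b) We use the standard Mayer expansion, as in [Fér18]. Regard $\log\psi(Z_T)$, for $T\subseteq[q]$, as a function of the indicators $1[i\in T]$. We claim that its coefficient of $h^k$ is a polynomial of degree at most $k+1$ in these indicators.

In the first two lines of (4), the term $\|Z_T\|^2$ is linear. Every other coefficient of $h^k$ there is a polynomial in $|T|$ of degree at most $k+1$. In the last line, expand $h^{k-1}\operatorname{tr}\Theta^k$ as a sum over row indices. Without the terms involving $J$, it has $k$ indices. Each factor $hJ$ or $|T|h$ adds one index and one power of $h$. This proves the claim.

By Möbius inversion, $\log\psi(Z_T)=\sum_{\emptyset\ne S\subseteq T}u_S$, where $u_S$ is divisible by $h^{|S|-1}$. Now expand
$$\psi(Z_T)=\prod_{i\in T}e^{u_{\{i\}}}\prod_{S\subseteq T,\,|S|\ge2}\big(1+(e^{u_S}-1)\big)$$
as a sum over hypergraphs on $T$. The weights factor over connected components, so $\psi^c(Z)$ is the sum over connected hypergraphs on $[q]$. The edges of any such hypergraph satisfy $\sum_S(|S|-1)\ge q-1$. ∎

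From now on, write
$$\Delta=tg,\qquad\mu=t\nu,\qquad h=t^2 .$$
The true value of $t$ is $N^{-1/2}$.

**Lemma 3.3.** *Fix $K$, the functions $\phi_j$, and $\alpha\ne0$. There are polynomials $P_k(g,\nu)$, independent of $N$ and of degree at most $k$, with the following property. If $r\geq 0$ is an integer, $M\ge\max\{2,|\alpha|,K,r\}$, $N\ge4M$, and all entries of $g$ and $\nu$ are bounded in absolute value by $b\ge1$, then*
$$\Big|\frac{\kappa_\alpha}N-\sum_{k=0}^{r-1}N^{-k/2}P_k(g,\nu)\Big|\le(bM)^{CM}N^{-r/2},\qquad C=C(A).$$
*If $\phi_j$ is even, each $P_k$ is unchanged when $\nu_j$ and all $g_{jl}$, $l\ne j$, are negated together.*

*Proof.* List the arguments of $\kappa_\alpha$ as $S_{j_1},\dots,S_{j_\ell}$, where $\ell=|\alpha|$. For a partition $\pi$ of $[\ell]$, let $Z$ have one row for each block, and put
$$\Phi_\pi(Z)=\prod_{B\in\pi}\prod_{v\in B}\phi_{j_v}(Z_{B,j_v}).$$
Grouping terms by which row indices coincide gives $\mathbb E\prod_vS_{j_v}=\sum_\pi N^{|\pi|}\int\Phi_\pi\psi\gamma$. The same formula holds for every sublist. Substitute $\psi(Z)=\sum_{\pi'}\prod_{P\in\pi'}\psi^c(Z_P)$ and compare with the relation defining cumulants. This yields
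$$\frac{\kappa_\alpha}N=\sum_\pi h^{1-|\pi|}\int\Phi_\pi\,\psi^c\,\gamma.\tag{5}$$

Replace $\psi^c$ by its power series and integrate coefficient by coefficient. This is well defined because the coefficients are polynomials in $Z$. By Lemma 3.2(b), the result is a formal series in $(\Delta,\mu,h)$ with no negative powers of $h$. Let $P_k$ be its coefficient of $t^k$. Then $\deg P_k\le k$. The parity statement follows by negating column $j$ of $Z$.

To bound the remainder, fix $\pi$ with $q$ blocks and one product $\Psi=\prod_{P\in\pi'}\psi(Z_P)$ in the definition of $\psi^c$. Put $r'=r+2(q-1)\le3M$ and $\Lambda=bM^4(1+\|Z\|^2)/c_0$. By Lemma 3.2(a), the analytic extension of $\Psi$ has modulus at most $3$ on $|t|\le1/\Lambda$. Its Taylor coefficients therefore satisfy $|\Psi_k|\le3\Lambda^k$. At $t=N^{-1/2}$, the true value of $\Psi$ satisfies
$$\Big|\Psi-\sum_{k<r'}\Psi_kt^k\Big|\le(2t\Lambda)^{r'}(\Psi+6).\tag{6}$$
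For $t\Lambda\le1/2$, this follows by summing the tail of the Taylor series. For $t\Lambda>1/2$, it follows from the triangle inequality and $\Psi\ge0$.

The function $\Psi\gamma$ is bounded by a probability density under which each entry is distributed as some $z_{ij}$. The variable $z_{ij}-\mu_j$ is distributed as a coordinate of a uniform point on the sphere of radius $\sqrt{N-1}$ in $\mathbb R^{N-1}$. Its even moments are at most those of a standard Gaussian. Hölder's inequality then gives
$$\int|\Phi_\pi|\,(2\Lambda)^{r'}(\Psi+6)\,\gamma\le(bM)^{O_A(M)}.$$
Finally, $h^{1-q}t^{r'}=t^r$, and the absolute values of the coefficients of all pairs $(\pi,\pi')$ sum to at most $\ell^{3\ell}$. Inserting (6) into (5) proves the lemma. ∎

The next lemma is where the symmetry between neurons enters.

**Lemma 3.4.** *Let $F:\mathbb S\to\mathbb R$ be bounded and invariant under permutations of the coordinates, and let $e$ be uniform on $\mathbb S$. For every orthogonal $O$ fixing $\mathbf 1$ and every polynomial $p$ of degree at most two,*
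$$\mathbb E_e[F(Oe)p(e)]=\mathbb E F(e)\cdot\mathbb Ep(e).$$

*Proof.* By rotating $p$, we may assume $O=I$. The vector $\mathbb E[F(e)e]$ is permutation invariant and orthogonal to $\mathbf 1$, so it is zero. The matrix $\mathbb E[F(e)ee^\top]$ is permutation invariant and annihilates $\mathbf 1$, so it is a multiple of $I-J/N$. Its trace is $\mathbb EF(e)$, so it equals $\mathbb EF(e)\cdot\mathbb E[ee^\top]$. ∎

**Lemma 3.5.** *Let $s$ and $\omega$ be as in Theorem 2.2. If $\alpha$ has at least two nonzero entries, then $P_k=0$ for all $k<\omega(\alpha)$.*

*Proof.* We use induction on $|\alpha|$, with $K$ and the $\phi_j$ fixed. Suppose the claim fails for $\alpha$, and let $r<\omega(\alpha)$ be the least index with $P_r\ne0$.

Since $P_r$ does not depend on $N$, we can study it in the following limit. Fix $\nu$, draw $e_1,\dots,e_K$ independently and uniformly from $\mathbb S$, and let $N\to\infty$. The variables $g_{jk}=\sqrt N\langle e_j,e_k\rangle$, for $j<k$, converge with all moments to independent standard Gaussians. Cumulants are still taken over $O$ alone, so they are now random. In this proof, $O(\cdot)$ and $o(\cdot)$ refer to every fixed $L^p$ norm over the $e_j$. By Lemma 3.3,
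$$N^{r/2-1}\kappa_\alpha=P_r(g,\nu)+o(1).$$

Fix $j$ with $\alpha_j\in\{1,2\}$. Let $\bar S_j=S_j-\mathbb E_OS_j$, and let $\mathcal R$ be the nonempty list of arguments of $\kappa_\alpha$ with index different from $j$. We claim that
$$N^{r/2-1}\kappa(\bar S_j^{\,\alpha_j},\mathcal R)=P_r(g,\nu)+o(1),\tag{7}$$
where the power $\bar S_j^{\,\alpha_j}$ is a single argument.

This is immediate when $\alpha_j=1$. When $\alpha_j=2$, apply (3). The terms with $\mathcal T=\emptyset$ or $\mathcal T=\mathcal R$ vanish by centering. Every other term in the sum has the form $\kappa_{\alpha'}\kappa_{\alpha''}$, where $\alpha'+\alpha''=\alpha$ and $\alpha'_j=\alpha''_j=1$. Both multi-indices have at least two nonzero entries. Splitting $\alpha$ raises the contribution of $j$ to $\omega$ from $1$ to $s\geq3$, and it lowers no other contribution. Thus $\omega(\alpha')+\omega(\alpha'')\ge\omega(\alpha)+2$. By induction and Lemma 3.3,
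$$\kappa_{\alpha'}\kappa_{\alpha''}=O(N^{1-\omega(\alpha)/2})=o(N^{1-r/2}),$$
which proves (7).

For a multi-index $\beta$ on unordered pairs, let $\deg_\beta(j)=\sum_{k\neq j}\beta_{jk}$. If $\deg_\beta(j)\le2$, then $H_\beta(g)$ is a polynomial of degree at most two in $e_j$. Also, $\bar S_j^{\,\alpha_j}=F(Oe_j)$ for a permutation-invariant $F$, and $\mathcal R$ does not involve $e_j$. By multilinearity and Lemma 3.4,
$$\mathbb E_{e_j}\big[\kappa(\bar S_j^{\,\alpha_j},\mathcal R)\,H_\beta(g)\big]=\kappa(\text{constant},\mathcal R)=0.$$
Passing to the limit in (7) shows that $P_r(\cdot,\nu)$ is orthogonal to $H_\beta$ under Gaussian measure. This holds for every $\nu$.

Expand $P_r$ in the basis $H_\beta(g)\nu^\lambda$ and choose a term with nonzero coefficient. We have shown that $\deg_\beta(j)\ge3$ whenever $\alpha_j\in\{1,2\}$. If $s=4$, the parity statement in Lemma 3.3 also shows that $\deg_\beta(j)+\lambda_j$ is even. In either case, $\deg_\beta(j)+\lambda_j\ge s$ for these $j$. Therefore
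$$r\ge\deg P_r\ge|\beta|+|\lambda|\ge\frac12\sum_j\big(\deg_\beta(j)+\lambda_j\big)\ge\frac s2\,\#\{j:\alpha_j\in\{1,2\}\}\ge\omega(\alpha).$$
This contradicts the choice of $r$. ∎

*Proof of Theorem 2.2.* Delete the columns with $\alpha_j=0$. If an odd number remain, add one orthogonal to them, with $\mu_j=0$, $\phi_j=0$ and $\alpha_j=0$. Now $K$ is even and $K\le|\alpha|+1$. Apply Lemma 3.3 with $r=\lceil\omega(\alpha)\rceil$ and $M=2|\alpha|$. By Lemma 3.5, the sum over $k<r$ vanishes. ∎

We will also need the variance of a single sum.

**Lemma 3.6.** *If $b\geq1$ and $|\mu_1|\le b/\sqrt N$, then*
$$\frac{\operatorname{Var}(S_1)}N=\sum_{k\ge3}\Big(\int\phi_1H_k\gamma\Big)^2+O_A(b^{C}N^{-1/2}).$$

*Proof.* Apply Lemma 3.3 with $K=2$, $G=I$, $\alpha=(2,0)$ and $r=1$. In (5), the partition with one block contributes $\int\phi_1^2\gamma$ to $P_0$. For two rows $v,v'\in\mathbb R^2$, equation (4) shows that the coefficient of $h$ in $\psi^c$ at $\Delta=0$, $\mu=0$ is
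$$-2+\tfrac12(\|v\|^2+\|v'\|^2)-\langle v,v'\rangle-\tfrac12\langle v,v'\rangle^2 .$$
Integrating out the second coordinates leaves $-\sum_{k=0}^2H_k(v_1)H_k(v_1')$. Parseval's identity gives the claim. ∎

### 3.2 Two-Layer Networks

*Proof of Theorem 2.4(i).* We may assume $D\ge1$. Let $N=\lfloor d_*/\log d\rfloor$. The assumption on $n$ implies $d_*\ge d^{\varepsilon/4}$. Partition all but fewer than $2N$ of the neurons into groups of size $N$, with $a_i$ constant on each group.

**Conditioning.** Let $\mathcal G$ be the sigma-field generated by the inputs, the weights of the leftover neurons, and the statistics
$$\sum_{i\in I}w_i,\qquad\sum_{i\in I}w_iw_i^\top\qquad\text{for each group }I .$$
Let $W_I\in\mathbb R^{N\times d}$ be the weight matrix of a group. Its law is invariant under left multiplication by orthogonal matrices that fix $\mathbf 1$. The two statistics are invariant under this action and determine the orbit. So, given $\mathcal G$, the matrices $W_I$ are independent and uniform on their orbits.

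Fix a group, and let $r_j$ be the empirical standard deviation of the entries of $W_Ix_j$. Given $\mathcal G$, we can write
$$W_Ix_j=r_j\big(\mu_j\mathbf 1+\sqrt N\,Oe_j\big),\qquad0\le j\le n,$$
where $O$ is Haar distributed and $r_j,\mu_j,e_j$ are fixed. Put $\phi_j(u)=\sigma(r_ju)$. The group then contributes $\pm S_j/\sqrt m$ to $f(x_j)$. If $s=4$, we remove the linear part of $\phi_j$ to make it even. This changes $S_j$ only by a $\mathcal G$-measurable quantity.

Condition (2) holds with high probability. Given the inputs, the empirical first and second moments of the vectors $W_Ix_j$ are averages of $N$ independent subexponential variables. By Bernstein's inequality, each lies within $N^{-1/2}\log d$ of its mean, except with probability $e^{-\Omega(\log^2d)}$. Set $b=\log^2d$. By a union bound, there is a $\mathcal G$-measurable event of probability $1-o(1)$ on which
$$r_j=1+o(1),\qquad|\mu_j|\le b/\sqrt N,\qquad|\langle e_j,e_k\rangle|\le b/\sqrt N,$$
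uniformly over the groups and over $j\ne k$. We condition on $\mathcal G$ and work on this event. For small $c$, we have $D+1\le N/8$, and any $D+1$ of the $e_j$ are linearly independent by diagonal dominance.

**The variance.** The groups contain a $1-o(1)$ fraction of the neurons. The Gaussian $L^2$ norm and the Hermite coefficients of $\sigma(r\,\cdot)$ are continuous at $r=1$. Lemma 3.6 therefore gives
$$\operatorname{Var}(f(x_0)\mid\mathcal G)=V_\sigma+o(1).\tag{8}$$

**The cumulants.** Take $x=f(x_0)$ and $X_j=f(x_j)/\tau$. Let $\alpha\in\mathbb N^n$ have size $L\in[1,D]$. The index $0$ appears exactly once in $\kappa_\alpha(x,X)$, so it adds $s/2$ to $\omega$. Cumulants add over the groups, of which there are at most $m/N$. Theorem 2.2 gives
$$\kappa_\alpha(x,X)^2\le B^{L+1}\,m^{1-L}\,N^{-s/2-\omega(\alpha)},$$
where $B=(D\log d)^{C'}$, the constant $C'$ depends only on $\sigma$, and $d$ is large.

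This bound factors over the coordinates of $\alpha$. Hence
$$\sum_{1\le|\alpha|\le D}\kappa_\alpha(x,X)^2\le\frac{Bm}{N^{s/2}}\big[(1+\zeta)^n-1\big],\qquad\zeta:=\frac B{mN^{s/2}}+\frac{B^2}{m^2N}+\sum_{k\ge3}\frac{B^k}{m^k}.$$
For small $c$ we have $B\le m/2$. Since $m\ge N$ and $s\le4$, it follows that $\zeta\le4B^3/(mN^{s/2})$. The assumption $n\le d^{-\varepsilon}m\,d_*^{s/2}$ now gives $n\zeta\le1$, again for small $c$. Therefore
$$\sum_{1\le|\alpha|\le D}\kappa_\alpha(x,X)^2\le\frac{8B^4n}{N^s}=o(1),\tag{9}$$
where the last step uses $n\le d^{-\varepsilon}d_*^s$.

Given $\mathcal G$, every admissible estimator is a polynomial of degree at most $D$ in $y/\tau=X+\xi$. By Theorem 2.5, (8) and (9), its conditional error is at least $V_\sigma-o(1)$ on our event. Off the event the error is nonnegative, so averaging completes the proof. ∎

## 4 Upper Bounds

Write $f=\sum_{k\ge1}\sigma_kf_k$, where $f_k(x)=m^{-1/2}\sum_ia_iH_k(\langle w_i,x\rangle)$. The random variables $f_k(x_0)$ are orthonormal, so it suffices to estimate finitely many of them. In this section, $e$ denotes a tuple of distinct elements of $[d]$, and $x^e$ is the product of the corresponding coordinates of $x$. We write $W$ for the full weight matrix.

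### 4.1 Empirical Moments

**Lemma 4.1.** *Fix $k\ge1$ with $\sigma_k\ne0$. Let $e$ range over $k$-tuples, and let $(x,y)$ be one sample.*

*(a) In $L^2$, we have $f_k(x_0)=(m\,k!)^{-1/2}\sum_ia_i\sum_ew_i^ex_0^e+o(1)$.*

*(b) We have $\mathbb E[yx^e\mid W]=\sigma_k\sqrt{k!/m}\,\sum_ia_i\,c_k(\|w_i\|)\,w_i^e$, where $c_k(\|w_i\|)\to1$ in every $L^p$.*

*(c) The second moment matrix of $(x^e)_e$ has operator norm $O(1)$. Given $W$, that of $(yx^e)_e$ has operator norm $O(M_W)$, where $M_W=\mathbb E[y^4\mid W]^{1/2}$ has bounded moments of every order.*

*Proof.* (a) With $u=x_0/\sqrt d$, we have
$$H_k(\langle w,x_0\rangle)=\sum_{|\beta|=k}\sqrt{k!/\beta!}\;u^\beta H_\beta(\sqrt d\,w).$$
The multilinear terms give the stated sum. Given $x_0$, the other terms are centered and have total variance at most $k^2\sum_lu_l^4$, which has mean $O(1/d)$. These errors are conditionally independent across neurons.

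(b) The polynomial $x^e$ is homogeneous and harmonic. Put $\varrho=\|w\|$. The Funk–Hecke formula gives
$$\mathbb E_x[\sigma(\langle w,x\rangle)x^e]=\varrho^{-k}\,\mathbb E\big[\sigma(\varrho U)\,d^{k/2}Q_{k,d}(U/\sqrt d)\big]\,w^e .$$
Here $U$ is a coordinate of $x$, and $Q_{k,d}$ is the Gegenbauer polynomial with $Q_{k,d}(1)=1$. The polynomial $d^{k/2}Q_{k,d}(\cdot/\sqrt d)$ converges coefficientwise to $\sqrt{k!}\,H_k$. As $d\to\infty$ and $\varrho\to1$, the density of $\varrho U$ converges to $\gamma$ under a Gaussian envelope. So the coefficient of $w^e$ tends to $\sqrt{k!}\,\sigma_k$. It is bounded by $O(\varrho^{-k}(1+\varrho)^{O(1)})$, which gives convergence in every $L^p$.

(c) Let $p(x)=\sum_ev_ex^e$. By homogeneity, its fourth moment on the sphere is at most its Gaussian fourth moment. The latter is $O(\|v\|^4)$ by hypercontractivity [O'D14]. Both operator bounds follow by Cauchy–Schwarz. Given $x$, the value $f(x)$ is a normalized sum of independent centered variables with bounded moments. Thus $y$ has bounded moments, and so does $M_W$. ∎

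We will repeatedly use *sign orthogonality*. Consider random variables of the form $R\prod_{(i,l)\in S}W_{il}$, where $R$ is unchanged when any single entry of $W$ is negated. Two such variables are orthogonal if their sets $S$ differ.

*Proof of Theorem 2.4(ii).* For each $\ell\le k$ with $\sigma_\ell\ne0$, use
$$\frac1{\ell!\,n}\sum_{j=1}^ny_j\sum_ex_j^ex_0^e,$$
where $e$ ranges over $\ell$-tuples. By Lemma 4.1(c), its expected variance given $(W,x_0)$ is $O(d^\ell/n)=o(1)$. Its conditional mean is given by Lemma 4.1(b). By part (c) and sign orthogonality, replacing $c_\ell$ with $1$ changes this mean by $o(1)$ in $L^2$. By part (a), the result is $\sigma_\ell f_\ell(x_0)+o(1)$. Summing over $\ell$ proves the claim. ∎

### 4.2 Tensor Networks

For the higher components, we contract empirical moment tensors along an expander. Wein [Wei23] uses this device to estimate the largest component of a random tensor. Here the root of the network is joined to the test input, so no neuron needs to be singled out.

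**Lemma 4.2.** *Let $s\in\{3,4\}$ and $\ell=(s-2)r+2$ for an integer $r\ge1$. For arbitrarily large odd $L$, there is a loopless multigraph on $\{0,\dots,L\}$ with the following properties. Vertices $0$ and $1$ have degree $\ell$, and the others have degree $s$. Every nonempty $B\subseteq[L]$ has edge boundary $|\partial B|\ge s$. If $|B|\ge2r$, then $|\partial B|\ge\ell$, and if also $1\notin B$, then $|\partial B|\ge2\ell-2$.*

*Proof.* A random $s$-regular graph has edge expansion at least some $c_1>0$ with high probability [Bol88]. For any fixed $g$, it has girth greater than $g$ with probability bounded away from zero [Bol80]. Take $g\ge\max\{2r,2\ell/c_1\}$, and choose a large graph with both properties and an even number of vertices.

Suppose that both sides of a cut have at least $u$ vertices, where $1\le u\le2r$. If the smaller side has at most $g$ vertices, it induces a forest. Otherwise expansion applies. In both cases the cut has at least $(s-2)u+2$ edges.

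Contract two disjoint paths of $r$ vertices each, and call the resulting vertices $0$ and $1$. The number of vertices stays even. The boundary estimates are the cases $u=1$, $u=r$ and $u=2r$. ∎

*Proof of Theorem 2.4(iii).* Since $n/d^2\to\infty$, Section 4.1 handles the components of degree one and two. Fix $\ell\ge3$ with $\sigma_\ell\ne0$. If $s=4$ then $\ell$ is even, so Lemma 4.2 applies in all cases. Take its graph with a constant $L>2r(\ell/\varepsilon+1)$.

Give each vertex $v\in[L]$ its own batch of $\lfloor n/L\rfloor$ samples. If $v$ has degree $k$, let $T^{(v)}_e$ be the average of $yx^e$ over its batch, multiplied by $\sqrt{m/k!}/\sigma_k$. By Lemma 4.1,
$$T_e^{(v)}=\sum_ia_i\,c_k(\|w_i\|)\,w_i^e+\Xi_e^{(v)}.\tag{10}$$
Given $W$, the arrays $\Xi^{(v)}$ are independent and centered, with covariance of operator norm $O(M_W\,m/n)$. Define
$$\mathcal F=\sum_{e}x_0^{e(0)}\prod_{v=1}^LT^{(v)}_{e(v)},$$
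where $e$ ranges over injective labelings of the edges by $[d]$, and $e(v)$ lists the labels at $v$. This has degree $L$ in the labels $y_j$ and can be computed in polynomial time. We show that $\mathcal F/\sqrt{m\,\ell!}=f_\ell(x_0)+o(1)$ in $L^2$.

Expand $\mathcal F$ using (10). Group the terms by the set $U\subseteq[L]$ of vertices that take the noise term, and by the partition $\pi$ of $[L]\setminus U$ into blocks that take the same neuron. This gives a bounded number of sums $\mathcal F_{U,\pi}$.

**The main term.** Suppose $U=\emptyset$ and $\pi$ has one block. Since $L$ is odd, $a_i^L=a_i$, and the sum equals
$$\sum_ia_i\sum_{e(0)}w_i^{e(0)}x_0^{e(0)}R_{i,e(0)}.$$
Here $R_{i,e(0)}$ is a product of $L$ factors $c_k(\|w_i\|)$, times a sum of products of squared coordinates of $w_i$ over the remaining edge labels. That sum is a power of $\|w_i\|^2$, up to terms with repeated labels, which total $O(1/d)$ in every $L^p$. Hence $R_{i,e(0)}\to1$ in every $L^p$. By Lemma 4.1(c) and sign orthogonality, replacing it with $1$ introduces an error of second moment $o(m)$. By Lemma 4.1(a), the main term is $\sqrt{m\,\ell!}\,(f_\ell(x_0)+o(1))$.

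**The other terms.** We now have $|U|+|\pi|\ge2$. Let $E_0$ be the set of edges touching $U\cup\{0\}$, and let $E_1$ be the set of edges between different blocks. Averaging over $x_0$ and the noise arrays gives
$$\mathbb E[\mathcal F_{U,\pi}^2\mid W]\le O\big((M_W\,m/n)^{|U|}\big)\sum_{e'}\mathcal C_{e'}^2.$$
Here $e'$ ranges over labelings of $E_0$, and $\mathcal C_{e'}$ is the sum of the signal factors over distinct neurons $(i_B)_{B\in\pi}$ and all remaining labels.

In $\mathcal C_{e'}$, first sum over the labels of the edges inside blocks. This leaves at most $m^{|\pi|}d^{|E_1|}$ summands of the form $R\prod_Bw_{i_B}^{e(\partial B)}$, where $R$ is invariant under sign changes and has bounded moments. Each summand has second moment $O(d^{-\sum_B|\partial B|})$. Every $\partial B$ is nonempty, so only $O(1)$ summands involve any given set of entries of $W$ in this product. By sign orthogonality,
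$$\sum_{e'}\mathbb E\,\mathcal C_{e'}^2=O\big(m^{|\pi|}\,d^{|E_0|+|E_1|-\sum_B|\partial B|}\big).$$

Counting endpoints gives
$$2(|E_0|+|E_1|)=\ell+\sum_{v\in U}\deg v+\sum_B|\partial B|.$$
Also, $M_W^{|U|}\le d^{\varepsilon/2}$ except with probability smaller than every power of $1/d$. The exceptional event contributes $o(1)$ by Cauchy–Schwarz, since all the quantities above have polynomially bounded moments. Therefore
$$\mathbb E\,\mathcal F_{U,\pi}^2\le O\big(d^{(\varepsilon+\ell)/2}\big)\prod_{v\in U}\frac{m\,d^{\deg(v)/2}}n\ \prod_{B\in\pi}\frac m{d^{|\partial B|/2}}+o(1).\tag{11}$$

Each factor in the two products is at most $d^{-\varepsilon}$, with one exception: if $1\in U$, its factor is at most $d^{-\varepsilon+(\ell-s)/2}$. There are two cases.

- If $|U|+|\pi|>\ell/\varepsilon+1$, then (11) is $o(1)$.
- Otherwise some block $B$ has at least $2r$ vertices. By Lemma 4.2, $|\partial B|\ge\ell+(\ell-s)\,1[1\in U]$. Using this for the factor of $B$, we find that (11) is $O(m\,d^{\varepsilon/2-\varepsilon(|U|+|\pi|-1)})+o(1)=o(m)$.

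This proves the claim about $\mathcal F$. Finally, choose $\ell_0$ with $\sum_{\ell>\ell_0}\sigma_\ell^2\le\eta$, and add the estimates of $\sigma_\ell f_\ell(x_0)$ for $\ell\le\ell_0$. ∎

## Appendix A: The Density of a Few Rows

*Proof of Lemma 3.1.* By an affine change of variables, we may assume $\mu=0$ and $G=I$. Then $z$ is distributed as a standard Gaussian $N\times K$ matrix conditioned on having column sums zero and centered scatter matrix $NI$.

Given that the first $q$ rows equal $Z$, the other rows must have sum $-Z^\top\mathbf 1$ and centered scatter matrix
$$\Sigma=NI-Z^\top\Big(I+\frac J{N-q}\Big)Z.$$
For $p$ standard Gaussian rows, the sum is $\mathcal N(0,pI)$. It is independent of the centered scatter matrix, which has the Wishart density
$$\frac{(\det \Sigma)^{(p-K-2)/2}\,e^{-\operatorname{tr}\Sigma/2}}{2^{(p-1)K/2}\,\pi^{K(K-1)/4}\prod_{j=1}^K\Gamma\big(\frac{p-j}2\big)}.$$
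Apply Bayes' rule, using $p=N-q$ in the numerator and $p=N$ in the denominator. The exponential factors cancel. For $\Sigma\succ0$, this leaves
$$\rho(Z)=(\pi N)^{-qK/2}\Big(\frac N{N-q}\Big)^{K/2}\det(\Sigma/N)^{(N-q-K-2)/2}\prod_{j=1}^K\frac{\Gamma(\frac{N-j}2)}{\Gamma(\frac{N-q-j}2)}.$$
Since $K$ is even, the last product equals
$$\prod_{i=1}^q\frac{\Gamma(\frac{N-i}2)}{\Gamma(\frac{N-i-K}2)}=\prod_{i=1}^q\prod_{l=1}^{K/2}\frac{N-i-2l}2 .$$
Sylvester's identity gives $\det(\Sigma/N)=\det(I-h\Theta)$, which completes the proof. ∎
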